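\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\renewcommand{\thesubsection}{\arabic{subsection}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\sR}{{}^\ast\mathbb R}
\newcommand{\sE}{{}^\ast\!E}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\gc}{\mathfrak c}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}

\title{A definable term model of the hyperreals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Kanovei--Shelah theorem that the reals
have a definable, countably saturated elementary extension. One
recursion on terms replaces both the product ultrafilter and the
transfinite iteration of ultrapowers.
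\end{abstract}

\subsection*{Introduction}

An ultrapower $\R^\N/D$ by a non-principal ultrafilter is countably
saturated for a simple reason: every sequence names an element. But it
depends on the choice of $D$. Kanovei and Shelah~\cite{ks} removed this
dependence, at the price of a considerably longer construction. We show
that their theorem can be proved with little more effort than the
ordinary ultrapower requires.

\begin{theorem}[$\ZFC$; Kanovei and Shelah]\label{main}
Let $\cL$ be the language with a symbol for each finitary relation
on~$\R$. The $\cL$-structure $\R$ has a definable, countably saturated
elementary extension $\sR$.
\end{theorem}

Here \emph{definable} means that one set-theoretic formula without
parameters defines the structure, including the interpretation
$E\mapsto\sE$ of the symbols. \emph{Countably saturated} means that
every countable, finitely satisfiable set of formulas in one free
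variable, with parameters, is realized.\footnote{A variant which
realizes all types over countable sets of parameters, however many
symbols they involve, is given in Section~\ref{varia}.}

The proof in~\cite{ks} has three stages. First, the enumerations of
ultrafilters on $\N$ are ordered lexicographically. Second, the finite
Fubini products of these ultrafilters are merged into an ultrafilter on
an algebra of sets of finite support, and \L o\'s's theorem is proved
for the corresponding restricted ultrapower. Third, since that
ultrapower is not countably saturated, it is iterated $\omega_1$ times,
with direct limits. Keisler~\cite[\S\,1G]{kei} presents the construction
as an amalgamation of ultrapowers. Herzberg, Kanovei, Katz and
Lyubetsky~\cite{hkkl} reduce the amount of choice used in the first two
stages, and refer to the third for saturation. The finite-support
product also appears in the recent account by Engler and
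Zayton~\cite{ez}.

We keep the first stage and dispense with the other two. Starting from
the reals, we form a new \emph{term} $\ang{a,s}$ from any enumerated
ultrafilter $a$ and any sequence $s$ of terms. A relation between
several terms is evaluated by opening those with the largest outermost
label $a$ and letting that ultrafilter decide. The point is that no
condition at all is imposed on the labels inside~$s$. Hence any sequence
of witnesses can be made into a term, and this gives both \L o\'s's
lemma and saturation. There are no supports, no coherence conditions for
products, and no system of models and embeddings; all that is left of
the transfinite iteration is that terms are well-founded.

The ordered set in Section~\ref{labels} is taken from~\cite{ks}. Nesting
ultrafilter quantifiers along a linear order is the idea of Gaifman's
iterated ultrapowers; see \cite[6.5]{ck} and~\cite{ekm}. Nesting them
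along a tree goes back to sums of ultrafilters~\cite{fro}, and has been
used in nonstandard set theory by Hrb\'a\v cek~\cite{hrb}. Splitting
several trees simultaneously at their top variable is familiar from
ordered decision diagrams~\cite{bry}. No result of these papers is
assumed below.

\subsection{The labels}\label{labels}

Let $\gc=2^{\aleph_0}$, regarded as an initial ordinal. A \emph{label}
is a map $a:\gc\to\cP(\N)$ whose range $D_a$ is a non-principal
ultrafilter on~$\N$. Let $A$ be the set of labels. We write
$D_a n\;\Phi(n)$ for $\{n\in\N:\Phi(n)\}\in D_a$.

Order $\cP(\N)$ lexicographically by characteristic functions, so that
$\N$ is its largest element. For distinct labels, let $a<b$ if
$a(\xi)<b(\xi)$ at the least $\xi$ where they differ. This is a linear
order on $A$.

\begin{proposition}\label{bound}
Every countable set $B\subseteq A$ has a strict upper bound in~$A$.
\end{proposition}

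\begin{proof}
For $b\in B$, let $\xi_b$ be least with $b(\xi_b)\ne\N$. As
$\operatorname{cf}\gc>\omega$ by K\"onig's theorem, some $\eta<\gc$
exceeds every $\xi_b$. Let $a$ take the value $\N$ below $\eta$ and map
$[\eta,\gc)$ onto a non-principal ultrafilter. Then $a\in A$, and $a$
first differs from any $b\in B$ at $\xi_b$, where $a$ has the larger
value.
\end{proof}

\subsection{The terms}\label{terms}

Let $T$, the set of \emph{terms}, be the least set such that
\[
\R\subseteq T,\qquad\text{and}\qquad
\ang{a,s}\in T\ \text{ whenever $a\in A$ and $s:\N\to T$.}
\]
(It exists because $V_{\gc^+}$ has both properties.) Each term is either
a real or a pair $\ang{a,s}$ of this kind; the rank of such a pair is
too large for it to be a real. \emph{Rank} always means set-theoretic
rank, so each $s(n)$ has smaller rank than $\ang{a,s}$.

The \emph{head} of a term is given by $h(\ang{a,s})=a$ and by
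$h(r)=-\infty$ for $r\in\R$, where $-\infty$ lies below all labels. For
a finite tuple $\bar t$ of terms, $h(\bar t)$ is the largest head of an
entry, or $-\infty$ if $\bar t$ is empty. For $a\in A$ and $n\in\N$ put
\[
t[a,n]=
\begin{cases}
s(n)&\text{if }t=\ang{a,s},\\
t&\text{if }h(t)\ne a,
\end{cases}
\]
and define $\bar t[a,n]$ entrywise. In particular,
$\bar t[a,n]=\bar t$ if $h(\bar t)<a$.

Extend each relation $E\subseteq\R^k$ to $E^T\subseteq T^k$ by the
recursion
\[
E^T(\bar t)\iff
\begin{cases}
E(\bar t)&\text{if }\bar t\in\R^k,\\
D_a n\;E^T(\bar t[a,n])&\text{if }h(\bar t)=a\in A.
\end{cases}
\tag{$\ast$}
\]
In the second case, passing from $\bar t$ to $\bar t[a,n]$ lowers the
rank of some entry and raises none. The $k$-tuple of ranks thus
decreases in the lexicographic well-ordering, so the recursion is
legitimate.

This makes $T$ an $\cL$-structure. For now the sign $=$ is treated like
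any other relation symbol: in $T$ it denotes the relation $=^T$ which
$(\ast)$ produces from equality on~$\R$.

\begin{theorem}\label{transfer}
An $\cL$-sentence with real parameters holds in $T$ if and only if it
holds in~$\R$.
\end{theorem}

This will follow from a version of \L o\'s's lemma in which $T$ stands
on both sides.

\begin{lemma}\label{los}
Let $\varphi(\bar v)$ and $\psi(y,\bar v)$ be $\cL$-formulas with free
variables among those shown, and let $\bar t$ be a tuple of terms of the
same length as $\bar v$.
\begin{enumerate}
\item[\rm(i)] If $a\in A$ and $a\ge h(\bar t)$, then
\[
T\models\varphi(\bar t)\iff
D_a n\;\bigl(T\models\varphi(\bar t[a,n])\bigr).
\]
\item[\rm(ii)] If $T\models\exists y\,\psi(y,\bar t)$, then
$T\models\psi(w,\bar t)$ for some $w$ with $h(w)\le h(\bar t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that (i) for a formula $\psi$, and all tuples and labels,
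implies (ii) for~$\psi$. Take $w$ of least rank with
$T\models\psi(w,\bar t)$. Suppose that $w=\ang{b,s}$ with
$b>h(\bar t)$. Then (i), applied to the tuple $(w,\bar t)$ and the label
$b$, gives an $n$ with $T\models\psi(s(n),\bar t)$. This contradicts the
choice of~$w$.

Now we prove (i) by induction on $\varphi$. If $\varphi$ is atomic, then
$\varphi(\bar t)$ is $E(\bar u)$, where the entries of $\bar u$ are
among those of~$\bar t$. Either $h(\bar u)=a$, and (i) is $(\ast)$; or
$h(\bar u)<a$, and (i) holds because $\bar u[a,n]=\bar u$ for all~$n$.
The steps for $\neg$ and $\wedge$ hold because $D_a$ is an ultrafilter.

Let $\varphi$ be $\exists y\,\psi(y,\bar v)$, where (i), and hence (ii),
holds for~$\psi$. If $T\models\varphi(\bar t)$, then (ii) gives a
witness $w$ with $h(w)\le a$. By (i) for $\psi$,
\[
D_a n\;\bigl(T\models\psi(w[a,n],\bar t[a,n])\bigr),
\tag{$\dagger$}
\]
so $D_a n\;(T\models\varphi(\bar t[a,n]))$. Conversely, assume the
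latter. For each $n$ choose a term $s(n)$ with
$T\models\psi(s(n),\bar t[a,n])$ if there is one, and let $s(n)=0$
otherwise. The term $w=\ang{a,s}$ has head $a$ and satisfies
$(\dagger)$. Hence $T\models\psi(w,\bar t)$ by (i) for~$\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{transfer}]
Use induction on the formula. The atomic case is the first clause
of~$(\ast)$, and the connectives are immediate. If
$T\models\exists y\,\psi(y,\bar r)$ with $\bar r$ real, then
Lemma~\ref{los}(ii) gives a witness with head $-\infty$, that is, a real
witness. So in both structures it suffices to let $y$ range over $\R$,
and the induction hypothesis applies.
\end{proof}

\subsection{The extension}\label{extension}

We check that $T$ is already countably saturated. Let
$\{\varphi_i(x,\bar p_i):i\in\N\}$ be finitely satisfiable in $T$, the
$\bar p_i$ being tuples of terms. For each $n$ choose a term $s(n)$
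satisfying the formulas with $i\le n$. By Proposition~\ref{bound} there
is a label $a$ greater than every $h(\bar p_i)$. Put $w=\ang{a,s}$. For
each $i$, Lemma~\ref{los}(i) gives
\[
T\models\varphi_i(w,\bar p_i)\iff
D_a n\;\bigl(T\models\varphi_i(s(n),\bar p_i)\bigr).
\]
The right side holds since $\{n:n\ge i\}\in D_a$. Thus $w$ satisfies all
the formulas.

It remains to turn $=^T$ into true equality. The equality axioms of
$\cL$ hold in $\R$, hence in $T$ by Theorem~\ref{transfer}. So $=^T$ is
an equivalence relation respected by every $E^T$. Write $[t]$ for the
class of $t$, and put
\[
\sR=\{[t]:t\in T\},\qquad
\sE([t_1],\dots,[t_k])\iff E^T(t_1,\dots,t_k).
\]
The map $t\mapsto[t]$ is onto, and preserves atomic formulas in both
directions, with $=$ read as true equality in $\sR$. By induction it
does so for all formulas. Therefore $\sR$ is countably saturated, and
$r\mapsto[r]$ is an elementary embedding of $\R$ into $\sR$. We identify
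$[r]$ with~$r$.

Finally, the ordered set $A$, the set $T$, the map $E\mapsto E^T$ and
the quotient were all defined explicitly and without parameters.
Arbitrary choices were made only in verifying their properties. This
proves Theorem~\ref{main}.\qed

\subsection{Varia}\label{varia}

\begin{enumerate}
\item
Higher saturation, stated in \cite[\S\,4]{ks}, has the same proof. Given
an infinite cardinal $\kappa$, replace $\gc$ by $2^\kappa$, and the
index set $\N$ by the set $I$ of finite subsets of $\kappa$,
well-ordered by putting $u<v$ if $\max(u\mathbin{\triangle}v)\in v$. Let
the labels enumerate those ultrafilters on $I$ which contain
$\{u:\xi\in u\}$ for every $\xi<\kappa$. Since
$\operatorname{cf}2^\kappa>\kappa$, Proposition~\ref{bound} now holds
for $|B|\le\kappa$. Section~\ref{terms} needs no further change. In
Section~\ref{extension}, given formulas $\varphi_\xi$ for $\xi<\kappa$,
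let $s(u)$ satisfy those with $\xi\in u$. The resulting extension is
definable from $\kappa$ and realizes every finitely satisfiable set of
at most $\kappa$ formulas. For $\kappa=2^{\gc}=|\cL|$ it is definable
without parameters and realizes all $\cL$-types over countable sets.

\item
Nothing specific to the reals was used. Any relational structure $M$ can
take the place of $\R$, once its elements $m$ are replaced by pairs
$\ang{0,m}$ to keep them distinct from compound terms, and $V_{\gc^+}$
is replaced by $V_\theta$ for a sufficiently large regular $\theta$. The
extension is then uniformly definable from~$M$.

\item
What we kept from~\cite{ks} is needed in some form.
Section~\ref{labels} supplies a definable linear order in which
countable sets have strict upper bounds, together with a definable
assignment of non-principal ultrafilters to its points. Conversely, any
$\sR$ as in Theorem~\ref{main} supplies these data: take the ordered set
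${}^\ast\N\setminus\N$, and assign to $\nu$ the ultrafilter
$\{X\subseteq\N:\nu\in{}^\ast X\}$, as in~\cite{lux}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bry}
R.\,E.~Bryant, Graph-based algorithms for Boolean function manipulation,
\emph{IEEE Trans. Comput.} C-35 (1986), 677--691.

\bibitem{ck}
C.\,C.~Chang and H.\,J.~Keisler, \emph{Model Theory}, 3rd ed.,
North-Holland, 1990.

\bibitem{ekm}
A.~Enayat, M.~Kaufmann and Z.~McKenzie, Iterated ultrapowers for the
masses, arXiv:1702.03487 (2017).

\bibitem{ez}
M.~Engler and B.~Zayton, Rigid theories, arXiv:2611.16067 (2026).

\bibitem{fro}
Z.~Frol\'{\i}k, Sums of ultrafilters,
\emph{Bull. Amer. Math. Soc.} 73 (1967), 87--91.

\bibitem{hkkl}
F.\,S.~Herzberg, V.~Kanovei, M.~Katz and V.~Lyubetsky, Minimal axiomatic
frameworks for definable hyperreals with transfer,
\emph{J. Symbolic Logic} 83 (2018), 385--391.

\bibitem{hrb}
K.~Hrb\'a\v cek, Relative set theory: internal view,
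\emph{J. Log. Anal.} 1 (2009), paper~8.

\bibitem{ks}
V.~Kanovei and S.~Shelah, A definable nonstandard model of the reals,
\emph{J. Symbolic Logic} 69 (2004), 159--164.

\bibitem{kei}
H.\,J.~Keisler, \emph{Foundations of Infinitesimal Calculus}, online
edition, 2007.

\bibitem{lux}
W.\,A.\,J.~Luxemburg, A general theory of monads, in: \emph{Applications
of Model Theory to Algebra, Analysis, and Probability}, Holt, Rinehart
and Winston, 1969, 18--86.

\end{thebibliography}

\end{document}
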